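\documentclass[12pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hM}{\widehat M}
\newcommand{\hF}{\widehat{\mathcal F}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
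\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\title[Lifting transverse metrics]{Lifting transverse metrics to infinitesimally polar foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular Riemannian foliations, adapted metrics, infinitesimal polarity, orbifolds, polar actions}
\subjclass[2020]{Primary 53C12; Secondary 53C20, 57R18, 57S15}

\begin{document}

\begin{abstract}
We solve the metric lifting problem for singular Riemannian foliations whose leaf space is an orbifold: every orbifold metric on the leaf space is induced by an adapted metric on the ambient manifold. Neither homogeneity nor the existence of sections is assumed, and the result extends to infinitesimally polar foliations with non-closed leaves. On a compact manifold, the passage from adapted metrics to transverse metrics is a homotopy equivalence over every set of transverse metrics. Applications include adapted metrics of constant transverse curvature. An example shows that, in contrast, the geometric resolution does not determine whether an action admits a polar metric.
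\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The transverse geometry of a regular Riemannian foliation can be changed at will. Any holonomy invariant metric on the normal bundle is completed to a bundle-like metric by choosing a complement to the leaves and a metric along them. For a singular Riemannian foliation $(M,\fol)$ this recipe breaks down, because the splitting into vertical and horizontal directions has no continuous extension to the singular leaves. The \emph{metric lifting problem} asks whether a smooth metric on the leaf space is nevertheless induced by a smooth adapted metric on $M$. It has an unambiguous meaning whenever the leaf space is a Riemannian orbifold. By a theorem of A.~Lytchak and G.~Thorbergsson, a closed foliation has this property precisely when it is infinitesimally polar \cite[Theorem~1.4]{lytchakthorbergsson}.

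For polar actions the problem was solved by R.~Mendes \cite{mendes}, and his theorem is an ingredient in the reconstruction of polar manifolds by K.~Grove and W.~Ziller \cite{groveziller}. In their work on cohomogeneity two, Grove, B.~Wilking and J.~Yeager lifted metrics of constant curvature, and remarked that a similar strategy should lift arbitrary metrics for group actions with orbifold quotient \cite[Section~3]{grovewilkingyeager}. The closest result for inhomogeneous foliations is the recent theorem of D.~Corro and G.~May-Custodio \cite[Theorem~B]{corromay}, which covers closed, \emph{locally polar} foliations, that is, those with integrable horizontal distribution. They point out that local lifts cannot in general be patched by a partition of unity, since their horizontal spaces disagree, and they impose local polarity for this reason. The hypothesis is restrictive. For instance, every singular Riemannian foliation of codimension two is infinitesimally polar \cite[Proposition~3.1]{lytchakthorbergsson}, whether or not it has sections, and the Clifford foliations of M.~Radeschi \cite{radeschi} provide foliations of spheres with orbifold leaf space that are neither homogeneous nor polar.

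Here we solve the problem for all infinitesimally polar foliations. To include non-closed leaves, we state the result by means of Lytchak's geometric resolution $(\hM,\hF)$, a regular foliation with the same transverse geometry as $\fol$ \cite{lytchak}. A \emph{transverse metric} for $\fol$ is a holonomy invariant metric on the normal bundle of $\hF$. For closed $\fol$, this is the same as a Riemannian metric on the orbifold $M/\fol$.

\begin{thmx}[Theorem~\ref{theorem lifting} and Corollary~\ref{corollary equivariant}]\label{theorem A}
Let $(M,\fol,g)$ be a complete, infinitesimally polar singular Riemannian foliation. Every transverse metric $h$ for $\fol$ is induced by a smooth adapted metric $g'$ on $M$. Moreover:
\begin{enumerate}[(i)]
\item If $\fol$ is closed and $(M/\fol,h)$ is complete, then $g'$ can be chosen complete.
\item If a compact Lie group acts on $M$ preserving $\fol$ and $h$, then $g'$ can be chosen invariant.
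\end{enumerate}
\end{thmx}

The patching difficulty disappears on passing to cometrics, that is, to inner products on $T^*M$. The transverse cometric is the restriction of the ambient cometric to the conormal spaces of the leaves. These spaces do not depend on any metric, so the condition to be preserved is affine. Working on the cotangent bundle has precedents in the cotangent averaging of M.~del Hoyo and R.~Fernandes \cite{delhoyofernandes} and in the Poisson description of adapted metrics by H.~Nahari and T.~Strobl \cite{naharistrobl}. We combine it with the conormal description of $\hM$ given by F.~Caramello and L.~Ribeiro dos Santos \cite[Section~3]{caramellosantos}. Since the horizontal spaces of the local lifts no longer have to agree, each of them can be built in a Euclidean model, which is polar even when $\fol$ is not. The gluing step itself needs no polarity assumption.

\begin{thmx}[Theorem~\ref{theorem gluing}]
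Let $\fol$ be any singular Riemannian foliation of $M$. A holonomy invariant metric on the normal bundle of its regular part is induced by an adapted metric on $M$ if and only if this is so in a neighborhood of each point of $M$.
\end{thmx}

We make no claim about the remaining local question at points where the infinitesimal foliation is not polar. In the infinitesimally polar case, lifts can be chosen continuously, and so any space of adapted metrics defined by a transverse condition has the homotopy type of its transverse counterpart.

\begin{thmx}[Theorem~\ref{theorem homotopy}]
Let $\fol$ be an infinitesimally polar singular Riemannian foliation of a compact manifold, and let $\mathcal P$ be any set of transverse metrics. The space of adapted metrics that induce an element of $\mathcal P$ maps to $\mathcal P$ by a homotopy equivalence.
\end{thmx}

Theorem~\ref{theorem A} also turns existence theorems for orbifolds and regular foliations into existence theorems on $M$ itself.

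\begin{corx}[Corollary~\ref{corollary constant curvature}]
An infinitesimally polar singular Riemannian foliation $\fol$ of codimension $q$ on a compact manifold admits an adapted metric of constant transverse curvature in each of the following cases:
\begin{enumerate}[(i)]
\item $q=2$, $\fol$ is closed, and $M/\fol$ is a good orbifold;
\item $q=3$, and the transverse Ricci curvature has a positive lower bound;
\item $q\geq3$, and the transverse sectional curvature lies in $[\alpha,\beta]$, with $0<\alpha\leq\beta<4\alpha$.
\end{enumerate}
\end{corx}

Unlike the lifts in \cite{mendes,corromay}, ours need not retain the horizontal distribution of $g$. In fact, horizontal distributions behave quite differently from transverse metrics. Caramello and D.~T\"oben asked when an infinitesimally polar action admits a polar metric, and showed that for tori this happens exactly when the resolution carries a flat connection \cite{caramellotoben}. We show that no criterion in terms of the resolved action alone can hold for general groups.

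\begin{thmx}[Theorem~\ref{theorem example}]
There are infinitesimally polar actions of $\mathrm{Sp}(1)$ on two compact $6$-manifolds, with orbit space a $3$-ball and equivariantly diffeomorphic resolutions, such that the first is polar and the second is not polar for any invariant metric.
\end{thmx}

Section~\ref{section background} collects the facts we use about resolutions and Euclidean models. Section~\ref{section gluing} gives a test for adaptedness and proves the gluing theorem. The local lifts are constructed in Section~\ref{section extension} and assembled in Section~\ref{section lifting}. Section~\ref{section applications} contains the applications and the example.

\section{Background}
\label{section background}

Manifolds, functions and tensors are smooth, and $M$ is connected and has no boundary. A \emph{singular foliation} $\fol$ of $M$ is a partition into connected immersed submanifolds whose tangent spaces $T_x\fol$ are spanned by the values of the vector fields tangent to all leaves. A metric is \emph{adapted} if a geodesic that is orthogonal to a leaf at one time is orthogonal to the leaves at all times. The foliation is \emph{Riemannian} if an adapted metric $g$ has been fixed, \emph{complete} if $g$ is complete, and \emph{closed} if its leaves are closed.

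The leaves of maximal dimension, whose codimension we call $q$, fill an open dense set $M_{\reg}$. Its complement is a locally finite union of submanifolds of codimension at least two \cite[Chapter~6]{molino}. A function on an open set is \emph{basic} if it is locally constant along the leaves. We write $g^*$ for the cometric of $g$. On $M_{\reg}$, a metric $g$ is adapted exactly when $g^*(dF,dF')$ is basic for all local basic functions $F,F'$. The metric that it induces on the normal bundle is dual to the restriction of $g^*$ to the conormal spaces $\Ann(T_x\fol)$.

Fix $x\in M$, and let $V=(T_x\fol)^\perp$. This Euclidean space carries the \emph{infinitesimal foliation} $\fol_x$, a singular Riemannian foliation that is invariant under dilations and has $\{0\}$ as a leaf. There are balls $D\subset T_x\fol$ and $B\subset V$ centered at the origin, a neighborhood $U$ of $x$, and a diffeomorphism
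\begin{equation}\label{equation chart}
\psi\colon U\longrightarrow D\times B,\qquad \psi(x)=0,\quad d\psi_x=\mathrm{id},
\end{equation}
taking the leaves of $\fol|_U$ to the products of $D$ with the leaves of $\fol_x$; see \cite[Chapter~6]{molino} and \cite[Section~2]{lytchakthorbergsson}. We call $\psi$ a \emph{model chart}. It is not an isometry in general.

\begin{definition}[Infinitesimal polarity]
A \emph{section} of $\fol_x$ is a linear subspace $\Sigma\subset V$ that intersects all leaves, always orthogonally. If $\fol_x$ has a section for every $x$, then $\fol$ is \emph{infinitesimally polar}.
\end{definition}

If $\fol_x$ has a section $\Sigma$, then it is an isoparametric foliation (see \cite[Section~2]{lytchak}), and the following facts hold \cite{terng,palaisterng}.
\begin{itemize}
\item[(P1)] There is a finite reflection group $W$ of $\Sigma$ whose orbits are the intersections of the leaves with $\Sigma$. The regular points of $\Sigma$ are those off the mirrors, and at these points the normal space of the leaf is $\Sigma$.
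\item[(P2)] A $W$-invariant function $f$ on $\Sigma$ has a unique basic extension $\widetilde f$ to $V$, which is a polynomial if $f$ is.
\item[(P3)] The foliation is an orthogonal product of foliations of spaces $V_i$, with sections $\Sigma_i$, such that $W=\prod W_i$ and $W_i$ acts irreducibly on $\Sigma_i$. Factors $V_i=\Sigma_i=\RR$ with trivial $W_i$ are allowed.
\item[(P4)] If $\dim\Sigma_i\geq3$, the leaves in $V_i$ are the orbits of a polar representation of a compact connected group \cite{thorbergsson}.
\end{itemize}
By Schwarz's theorem \cite{schwarz}, a smooth $W$-invariant function is a smooth function of finitely many invariant polynomials. Hence $\widetilde f$ is smooth if $f$ is. Gradients of basic functions are tangent to $\Sigma$ along $\Sigma$, and their inner products are basic, so
\begin{equation}\label{equation gradients}
\langle\nabla\widetilde f_1,\nabla\widetilde f_2\rangle=\langle\nabla f_1,\nabla f_2\rangle^{\sim}.
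\end{equation}
Off the mirrors, the gradients of invariant polynomials span $\Sigma$. By \eqref{equation gradients}, the differentials of basic polynomials therefore span the conormal space at every regular point of $V$.

Now let $(M,\fol,g)$ be complete and infinitesimally polar. Lytchak's resolution is the set of pairs $(x,\Sigma)$, where $\Sigma$ is a section of $\fol_x$. As observed in \cite[Section~3]{caramellosantos}, lowering indices identifies it with
\[
\hM=\overline{\{\Ann(T_x\fol)\mid x\in M_{\reg}\}}\subset\Gr_q(T^*M),
\]
a description that involves no metric. Let $\rho\colon\hM\to M$ be the projection. We use the following from \cite[Theorem~1.1 and Section~4]{lytchak}. The set $\hM$ is an embedded submanifold, and $\rho$ is proper, surjective, and a diffeomorphism over $M_{\reg}$. The preimages of the leaves of $\fol$ are the leaves of a regular Riemannian foliation $\hF$ of codimension $q$. At $(x,\Sigma)$, the differential of $\rho$ maps a complement of $T\hF$ isomorphically onto $\Sigma$.

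Let $\tau\subset\rho^*T^*M$ be the tautological bundle of $\hM$. By the last property, pullback of covectors identifies $\tau$ with the conormal bundle of $\hF$. We call a symmetric bilinear form $H$ on $\tau$ \emph{invariant} if it is preserved by the flows of vector fields tangent to $\hF$. Since $\rho^{-1}(M_{\reg})$ is dense, this is equivalent to $H(dF,dF')$ being basic for all local basic functions $F,F'$ on $M_{\reg}$.

\begin{definition}[Transverse metric]
A \emph{transverse metric} for $\fol$ is a metric $h$ on the normal bundle of $\hF$ whose dual $h^*$ is an invariant form on $\tau$. A metric $g'$ on $M$ \emph{induces} $h$ if $(g')^*|_\tau=h^*$.
\end{definition}

Every adapted metric induces a transverse metric. If $\fol$ is closed, the local transversals of $\hF$ are the orbifold charts of $M/\fol=\hM/\hF$, so transverse metrics are the Riemannian orbifold metrics on $M/\fol$. In a model chart, invariant forms are read off on a single section.

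\begin{lemma}\label{lemma section}
Let $H$ be an invariant form on $\tau$. Fix a model chart \eqref{equation chart} and a section $\Sigma$ of $\fol_x$. There is a smooth $W$-invariant symmetric contravariant $2$-tensor $S$ on $B\cap\Sigma$ such that
\begin{equation}\label{equation section}
H(d\widetilde f_1,d\widetilde f_2)=S(df_1,df_2)^{\sim}
\end{equation}
on the regular part of $D\times B$, for all smooth $W$-invariant functions $f_1,f_2$. Its value $S_0$ at the origin is the value of $H$ at $(x,\Sigma)$. If $H$ is positive definite, so is $S$.
\end{lemma}

\begin{proof}
Use the Euclidean metric of the chart to regard $\Sigma$ as a constant $q$-plane of covectors. At a regular point $(0,\sigma)$ with $\sigma\in\Sigma$, this plane is the conormal space. Hence $j(\sigma)=((0,\sigma),\Sigma)$ lies in $\hM$ for every $\sigma\in B\cap\Sigma$, and $j$ is smooth because $\hM$ is embedded in the Grassmannian bundle. Put $S_\sigma=H_{j(\sigma)}$.

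The two sides of \eqref{equation section} agree at regular points of $\{0\}\times\Sigma$, and the left side is constant on leaves. This proves \eqref{equation section}, and shows that $S(df_1,df_2)$ is $W$-invariant. The differentials of invariant functions span the cotangent spaces off the mirrors, so $S$ is $W$-invariant there, and everywhere by continuity.
\end{proof}

\section{Gluing adapted metrics}
\label{section gluing}

We begin with a test for adaptedness that involves the cometric only through one basic function near each point. Criteria formulated on the strata can be found in \cite{alexandrino,corromay}.

\begin{lemma}\label{lemma eikonal}
Let $\fol$ be a singular Riemannian foliation of $M$, and let $g'$ be any metric on $M$. Suppose that each $x\in M$ has a neighborhood $U$ and a smooth basic function $F\geq0$ on $U$ such that $P=F^{-1}(0)$ is an embedded neighborhood of $x$ in its leaf and
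\[
(g')^*(dF,dF)=2F.
\]
Then $g'$ is adapted.
\end{lemma}

\begin{proof}
All metric notions in this proof refer to $g'$. The function $r=\sqrt{2F}$ is smooth on $U\setminus P$, with $|\nabla r|=1$. It is $1$-Lipschitz along curves in $U$, being the limit as $\eta\to0$ of the smooth functions $\sqrt{2F+\eta}$, whose gradients have norm at most one.

Choose $\varepsilon>0$ such that the closed ball of radius $3\varepsilon$ about $x$ is compact and contained in $U$. If $d(x,y)<\varepsilon$, then $r(y)\leq d(x,y)$. The integral curve of $-\nabla r$ starting at $y\notin P$ has unit speed and decreases $r$ at unit rate. It therefore stays in that ball and converges to a point of $P$ at time $r(y)$. Thus
\begin{equation}\label{equation sandwich}
d(y,P)\leq r(y)\leq d(x,y).
\end{equation}
Let $\gamma$ be a unit speed geodesic orthogonal to $P$ at $\gamma(0)=x$. For small $|t|$, both outer terms of \eqref{equation sandwich} at $y=\gamma(t)$ equal $|t|$. So $r(\gamma(t))=|t|$, which forces $\gamma'(t)=\pm\nabla r$ for small $t\neq0$. Since $r$ is basic, $\gamma'(t)$ is orthogonal to the leaves.

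Consequently, for any geodesic $\gamma$, the set of times at which it is orthogonal to the leaves is open. This set is also closed, being the common zero set of the functions $g'(\gamma',X\circ\gamma)$, with $X$ tangent to the leaves.
\end{proof}

\begin{thm}[Gluing]\label{theorem gluing}
Let $\fol$ be a singular Riemannian foliation of $M$, and let $h$ be a holonomy invariant metric on the normal bundle of $\fol|_{M_{\reg}}$. Suppose that $M$ is covered by open sets $U_i$ carrying adapted metrics $g_i$ that induce $h$ on $U_i\cap M_{\reg}$. For any subordinate partition of unity $\{\varphi_i\}$, the metric $g'$ defined by
\[
(g')^*=\sum_i\varphi_i\,g_i^*
\]
is adapted and induces $h$ on $M_{\reg}$.
\end{thm}

\begin{proof}
Each $g_i^*$ restricts to $h^*$ on the conormal space at a regular point of $U_i$, and hence so does $(g')^*$. Let $x\in U_i$, and let $P$ be a small neighborhood of $x$ in its leaf. Near $x$, the function $F=\frac12d_{g_i}(P,\cdot)^2$ is smooth and satisfies $g_i^*(dF,dF)=2F$. It is basic, because its $g_i$-gradient is tangent to geodesics that leave $P$ orthogonally. At regular points $dF$ is conormal, so
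\[
(g')^*(dF,dF)=h^*(dF,dF)=g_i^*(dF,dF)=2F.
\]
By continuity this holds near $x$, and Lemma~\ref{lemma eikonal} applies.
\end{proof}

The functions $\varphi_i$ are not required to be basic. This is what allows us to treat non-closed leaves, and to work near points rather than near entire leaves.

\begin{prop}\label{proposition criterion}
Let $(M,\fol,g)$ be complete and infinitesimally polar. A metric $g'$ on $M$ is adapted if and only if the form $(g')^*|_\tau$ is invariant.
\end{prop}

\begin{proof}
Necessity was noted in Section~\ref{section background}. For sufficiency, fix a model chart at $x$, and let $S$ be the tensor that Lemma~\ref{lemma section} associates with $(g')^*|_\tau$. It is the cometric of a $W$-invariant Riemannian metric on $B\cap\Sigma$. Let $f$ be half the squared distance to the origin for this metric. On a smaller ball, $f$ is smooth and $W$-invariant, vanishes only at $0$, and satisfies $S(df,df)=2f$. Its basic extension $F$ is smooth near $x$, and its zero set is $D\times\{0\}$. Equation \eqref{equation section} gives $(g')^*(dF,dF)=2F$ at regular points, and hence at all points near $x$. Now apply Lemma~\ref{lemma eikonal}.
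\end{proof}

\section{Extending tensors in the Euclidean model}
\label{section extension}

In this section $V$, $\Sigma$ and $W$ are as in (P1)--(P4). By a tensor we mean a smooth symmetric contravariant $2$-tensor, and we identify vectors with covectors by the Euclidean metric. A tensor $T$ on $V$ \emph{lifts} a $W$-invariant tensor $S$ on $\Sigma$ if
\begin{equation}\label{equation lift}
T(d\widetilde f_1,d\widetilde f_2)=S(df_1,df_2)^{\sim}
\end{equation}
for all $W$-invariant polynomials $f_1,f_2$.

The next proposition is due to Mendes in the homogeneous case \cite{mendes}, and its analogue for metrics is a special case of \cite[Theorem~B]{corromay}. We deduce the form we need from Mendes' theorem, which states that, for a polar action, every smooth tensor on a section that is invariant under the Weyl group is the restriction of a smooth invariant tensor on the ambient manifold.

\begin{prop}\label{proposition extension}
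Every $W$-invariant tensor $S$ on $\Sigma$ has a lift $T$ to $V$. For any lift, if $v\in V$ and $\sigma\in\Sigma$ lie in the same leaf, then
\begin{equation}\label{equation origin}
T_0(v,v)=S_0(\sigma,\sigma).
\end{equation}
In particular, $T_0$ and $S_0$ have the same smallest and largest eigenvalues.
\end{prop}

\begin{proof}
If $T$ lifts $S$ and $a$ is a smooth $W$-invariant function, then $\widetilde aT$ lifts $aS$. The tensors that lift thus form a module over $C^\infty(\Sigma)^W$. Smooth equivariant maps between representations of a compact group are generated by polynomial ones over the smooth invariant functions \cite{poenaru}. So it suffices to lift a set of generators of the polynomial invariant tensors.

Split these tensors into blocks according to (P3). The polynomial invariant vector fields of a reflection group are generated by gradients of invariant polynomials \cite{solomon}. Since $W=\prod W_i$, the block in $\Sigma_i\otimes\Sigma_j$, for $i\neq j$, is therefore generated by symmetric products $\nabla f\cdot\nabla f'$, where $f$ and $f'$ are invariant polynomials on $\Sigma_i$ and $\Sigma_j$. By \eqref{equation gradients}, such a product is lifted by $\nabla\widetilde f\cdot\nabla\widetilde{f'}$.

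The block in $\Sym^2\Sigma_i$ is generated by the $W_i$-invariant tensors on $\Sigma_i$. A lift of one of these to $V_i$ is also a lift to $V$, because invariant polynomials on $\Sigma$ are sums of products of invariant polynomials on the factors. We may thus assume that $W$ is irreducible, and there are three cases.

If $\dim\Sigma=1$, every invariant tensor is an invariant function times the identity, and the identity of $V$ lifts the identity of $\Sigma$ by \eqref{equation gradients}.

If $\dim\Sigma\geq3$, the foliation is given by a polar representation, by (P4). Mendes' theorem provides an invariant tensor $T$ on $V$ that restricts to $S$. Both sides of \eqref{equation lift} are then invariant functions that agree on $\Sigma$, so they agree on $V$.

If $\dim\Sigma=2$, identify $\Sigma$ with $\CC$ so that $W$ is generated by $z\mapsto\bar z$ and $z\mapsto\zeta z$, where $\zeta=e^{2\pi i/m}$ and $m\geq3$. The trace-free part of a polynomial invariant tensor is a polynomial map $p\colon\CC\to\CC$ with $p(\zeta z)=\zeta^2p(z)$ and $p(\bar z)=\overline{p(z)}$. That is, it is a real linear combination of monomials $z^a\bar z^b$ with $a-b\equiv2\pmod m$. After removing powers of $|z|^2$, such a monomial is $z^{2+km}$ or $\bar z^{m-2+km}$, with $k\geq0$. For $k\geq1$, the identity $z^m+\bar z^m=2\Rea z^m$ expresses it through monomials of the same kind and of lower degree, with invariant coefficients. Hence $z^2$ and $\bar z^{m-2}$ are generators. Up to nonzero constants, they are the trace-free part of $\nabla|z|^2\cdot\nabla|z|^2$ and the Hessian of $f=\Rea z^m$.

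The identity and products of gradients have already been lifted, so only $\Hess f$ remains. On both $\Sigma$ and $V$ one has
\[
2\Hess u(\nabla u_1,\nabla u_2)
=\langle\nabla u_1,\nabla\langle\nabla u,\nabla u_2\rangle\rangle
+\langle\nabla u_2,\nabla\langle\nabla u,\nabla u_1\rangle\rangle
-\langle\nabla u,\nabla\langle\nabla u_1,\nabla u_2\rangle\rangle .
\]
Together with \eqref{equation gradients}, this shows that $\Hess\widetilde f$ lifts $\Hess f$.

Finally, apply \eqref{equation lift} with $f_1=f_2=\frac12|\cdot|^2$ at the point $tv$, whose leaf contains $t\sigma$. For $t>0$ this gives $T_{tv}(v,v)=S_{t\sigma}(\sigma,\sigma)$, and \eqref{equation origin} follows by letting $t\to0$. The statement about eigenvalues holds because $|v|=|\sigma|$.
\end{proof}

\section{The lifting theorem}
\label{section lifting}

Let $(M,\fol,g)$ be complete and infinitesimally polar, and let $h$ be a transverse metric. On $\hM$, consider the maximum of $1$ and the largest eigenvalue of $h^*$ with respect to $g^*|_\tau$. This function is continuous, and it is constant on leaves because both forms are invariant. Since $\rho$ is a proper surjection whose fibers lie in leaves, it descends to a continuous function
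\[
\Lambda\colon M\longrightarrow[1,\infty)
\]
that is constant on the leaves of $\fol$.

\begin{thm}[Metric lifting]\label{theorem lifting}
There is an adapted metric $g'$ on $M$ that induces $h$ and satisfies $g'\geq g/(2\Lambda)$. If $\fol$ is closed and $(M/\fol,h)$ is complete, then any such $g'$ is complete.
\end{thm}

\begin{proof}
Fix $x\in M$ and a model chart $D\times B$ at $x$. Lemma~\ref{lemma section} associates with $h^*$ a positive definite tensor $S$ on $B\cap\Sigma$. Multiply $S$ by a radial cutoff function equal to one near the origin, and lift the result to a tensor $T$ on $V$ by Proposition~\ref{proposition extension}. Let $T^x$ be the direct sum of the Euclidean cometric of $D$ and $T$.

By \eqref{equation section} and \eqref{equation lift}, the forms $T^x$ and $h^*$ agree on differentials of basic polynomials at all regular points near $x$. These differentials span the conormal spaces. By density, $T^x|_\tau=h^*$ over a neighborhood of $x$. Since $d\psi_x=\mathrm{id}$, the last assertion of Proposition~\ref{proposition extension} gives $0<T^x\leq\Lambda g^*$ at $x$. Hence $x$ has a neighborhood $U_x$ over which
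\begin{equation}\label{equation local lift}
T^x|_\tau=h^*\qquad\text{and}\qquad 0<T^x\leq2\Lambda g^*.
\end{equation}

Choose a partition of unity $\{\varphi_i\}$ subordinate to a subfamily $\{U_{x_i}\}$ covering $M$, and put
\[
(g')^*=\sum_i\varphi_i\,T^{x_i}.
\]
The conditions \eqref{equation local lift} are preserved by pointwise convex combinations. Thus $g'$ is a smooth metric that induces $h$ and satisfies $g'\geq g/(2\Lambda)$. It is adapted by Proposition~\ref{proposition criterion}.

Suppose now that $\fol$ is closed and that $h$ is complete. The projection $(M,g')\to(M/\fol,h)$ does not increase the length of curves in $M_{\reg}$. Since the singular set has codimension at least two, the projection is $1$-Lipschitz. A curve $c\colon[0,1)\to M$ of finite $g'$-length therefore projects to a bounded set, whose closure is compact by the Hopf--Rinow theorem. So $\Lambda$ is bounded along $c$, and $c$ has finite $g$-length. As $g$ is complete, $c(t)$ converges when $t\to1$. This proves that $g'$ is complete.
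\end{proof}

\begin{cor}\label{corollary equivariant}
If a compact Lie group $G$ acts smoothly on $M$, permuting the leaves and preserving $h$, then $h$ is induced by a $G$-invariant adapted metric. In particular, for an infinitesimally polar action of $G$, every orbifold metric on $M/G$ is the quotient of an invariant metric on $M$.
\end{cor}

\begin{proof}
Average the cometric given by Theorem~\ref{theorem lifting} over $G$. Each of its translates restricts to $h^*$ on $\tau$, so the average does too, and Proposition~\ref{proposition criterion} applies. For the second statement, take the foliation by connected components of orbits.
\end{proof}

We now let $h$ vary. All spaces of tensors carry the $C^\infty$ topology.

\begin{thm}\label{theorem homotopy}
Suppose that $M$ is compact. The map from adapted metrics to transverse metrics has a continuous section, and the space of adapted metrics deformation retracts onto its image along the fibers. Consequently, the map restricts to a homotopy equivalence over every set of transverse metrics.
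\end{thm}

\begin{proof}
Let $\mathcal S$ be the Fr\'echet space of invariant forms on $\tau$. Let $\mathcal T$ be the Fr\'echet space of symmetric contravariant $2$-tensors on $M$ whose restriction to $\tau$ is invariant, and let $R\colon\mathcal T\to\mathcal S$ be the restriction. Write $\mathcal S_+$ and $\mathcal T_+$ for the open convex cones of positive definite elements. By Proposition~\ref{proposition criterion}, passing to duals identifies the map in the statement with $R\colon\mathcal T_+\to\mathcal S_+$, which is onto by Theorem~\ref{theorem lifting}.

Since $\mathcal S_+$ is open and nonempty, the continuous linear map $R\colon\mathcal T\to\mathcal S$ is onto. By the Bartle--Graves--Michael theorem \cite[Chapter~II]{bessagapelczynski}, a continuous linear surjection of Fr\'echet spaces has a continuous right inverse $s$, not necessarily linear. We may assume that $s(0)=0$. Given $H_0\in\mathcal S_+$, choose $T_0\in\mathcal T_+$ with $RT_0=H_0$. Then $H\mapsto T_0+s(H-H_0)$ is a section with values in $\mathcal T_+$ on a neighborhood of $H_0$. A partition of unity on the metrizable space $\mathcal S_+$ combines these into a global section $s_+\colon\mathcal S_+\to\mathcal T_+$. The homotopy $(T,t)\mapsto(1-t)T+t\,s_+(RT)$ stays in $\mathcal T_+$ and preserves each fiber of $R$.
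\end{proof}

\section{Applications to transverse curvature and polar metrics}
\label{section applications}

In this section $M$ is compact. Transverse curvatures are the curvatures of the local quotients of $\fol|_{M_{\reg}}$. Non-strict bounds on them pass to the whole resolution by continuity; see \cite[Corollary~5.4]{caramell osantos}.

\begin{cor}\label{corollary constant curvature}
An infinitesimally polar singular Riemannian foliation $\fol$ of codimension $q$ admits an adapted metric of constant transverse curvature if one of the following holds:
\begin{enumerate}[(i)]
\item $q=2$, $\fol$ is closed, and $M/\fol$ is a good orbifold;
\item $q=3$, and the transverse Ricci curvature is at least some $\lambda>0$ on $M_{\reg}$;\item $q\geq3$, and the transverse sectional curvature on $M_{\reg}$ lies in $[\alpha,\beta]$, where $0<\alpha\leq\beta<4\alpha$.
\end{enumerate}
\end{cor}

\begin{proof}
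By Theorem~\ref{theorem lifting}, we only need a transverse metric of constant curvature on the compact resolution. In case (i), it exists by the uniformization of good $2$-orbifolds \cite[Section~2]{scott}. In case (ii), we apply to $\hF$ the theorem of Lovri\'c, Min-Oo and Ruh \cite{lovric}: a regular Riemannian foliation of codimension three with positive transverse Ricci curvature, on a compact manifold, has a transverse metric of constant positive curvature.

In case (iii), rescale so that the transverse sectional curvature of $\hF$ lies in $(1/4,1)$. By \cite[Theorem~5.3]{caramelloneubauer}, the lift of $\hF$ to the universal cover of $\hM$ then consists of the fibers of a submersion onto $\Sph^q$. The transverse metric descends to a strictly quarter-pinched metric on $\Sph^q$, on which the deck group acts by isometries. The normalized Ricci flow of this metric converges to a metric of constant curvature \cite{hamilton,brendleschoen}. The flow preserves isometries, so the limit pulls back to a transverse metric on $\hM$.
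\end{proof}

We close with the example announced in the introduction. Recall that an isometric action is \emph{polar} if some complete immersed submanifold, a \emph{section}, meets all orbits and meets them orthogonally. Sections are totally geodesic, they pass through every point, and their tangent spaces are sections of the slice representations \cite{palaisterng}.

\begin{thm}\label{theorem example}
Let $G=\mathrm{Sp}(1)$, and regard $\Sph^2$ as the sphere of unit imaginary quaternions. To each smooth map $\kappa\colon\Sph^2\to\Sph^2$ one can associate a compact $6$-manifold $M_\kappa$, with an infinitesimally polar $G$-action whose orbit space is a $3$-ball, such that:
\begin{enumerate}[(i)]
\item the resolutions $\hM_\kappa$ are all equivariantly diffeomorphic;
\item if $\kappa$ is constant, the action is polar for some invariant metric;
\item if $\deg\kappa\neq0$, the action is polar for no invariant metric.
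\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ act on $Q=\Sph^2\times G$ by left translation on the second factor. This action commutes with the free circle action $(b,a)\cdot e^{i\theta}=(b,ae^{\theta\kappa(b)})$. The associated disk bundle $E=Q\times_{\Sph^1}\DD^2$ has boundary $Q$, and we set
\[
M_\kappa=(\DD^3\times G)\cup_QE.
\]
The action of $G$ is free off the zero section $N=Q/\Sph^1$. At $[b,a]\in N$, the isotropy group is the circle generated by $a\kappa(b)a^{-1}$. The slice representation there is the sum of a trivial $\RR^2$ and the standard $\CC$, which is polar. The orbit space is $\DD^3$ with a collar attached.

In these local models, the resolution replaces each point of $N$ by the real lines in its normal plane. It therefore replaces $\DD^2$ by the M\"obius band $\Sph^1\times_{\{\pm1\}}[-1,1]$, so that
\[
\hM_\kappa=(\DD^3\times G)\cup_Q\bigl(Q\times_{\{\pm1\}}[-1,1]\bigr).
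\]
The element $-1\in\Sph^1$ acts on $Q$ by $(b,a)\mapsto(b,-a)$, whatever $\kappa$ is. This proves (i).

If $\kappa$ is constant, then $M_\kappa=G\times_{\Sph^1}\Sph^4$, where the circle rotates the second summand of $\RR^3\oplus\CC\supset\Sph^4$. For the quotient of the product of the round metrics, the image of $\{1\}\times\Sph^3$ is a section, where $\Sph^3\subset\RR^3\oplus\RR$. This proves (ii).

For (iii), let $C=\{[b,a]\in N\mid a\kappa(b)a^{-1}=i\}$. It projects diffeomorphically onto $\Sph^2$, and it is a component of the fixed point set of the circle $\{e^{i\theta}\}\subset G$. The restriction to $C$ of the normal bundle $\nu N$ is associated with the circle bundle $\{(b,a)\mid a^{-1}ia=\kappa(b)\}$. This is the pullback of the Hopf bundle by $\kappa$, so $\nu N|_C$ has Euler number $\pm\deg\kappa$.

Suppose that some invariant metric is polar, and let $\iota\colon\Sigma\to M_\kappa$ be a section meeting $C$. The surface $C$ is totally geodesic. At each of its points, $TC$ is the space of fixed vectors of the slice representation, so it is tangent to every section through that point. It follows that a component $C'$ of $\iota^{-1}(C)$ is a complete totally geodesic surface in $\Sigma$, mapped to $C$ by a local isometry. As $C$ is simply connected, this map is a diffeomorphism. The normal line of $C'$ in the $3$-manifold $\Sigma$ is orthogonal to $C$ and to the orbits, and hence to $N$. So $\nu N|_C$ has a line subbundle. A plane bundle over $\Sph^2$ with a line subbundle is trivial, and therefore $\deg\kappa=0$.
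\end{proof}

By Corollary~\ref{corollary equivariant}, the manifolds $M_\kappa$ all realize the same metrics on their common orbit space, namely all orbifold metrics. Their common resolution $(\Sph^3\times G)/\{\pm1\}$ carries the flat connection tangent to the first factor, yet for $\deg\kappa\neq0$ none of the lifted metrics has a section.

\end{document}
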